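\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[a4paper,margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\II}{\mathbb I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H_0}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\FDR}{\mathrm{FDR}}

\begin{document}
\title{Safety in Numbers: The Exact Price of Optional Stopping for the Benjamini--Hochberg Procedure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study large-scale testing when an analyst watches $m$ Gaussian data streams and may stop at any time. Repeated use of the Benjamini--Hochberg (BH) procedure can inflate the false discovery rate (FDR), and a known safeguard is to report results only when there are at least $k$ discoveries. We bound the FDR of this rule in finite samples and find its worst-case inflation with the exact leading constant. The results cover any schedule of looks and allow correlated streams. Under continuous monitoring of independent streams up to time $T$, with $k=o(m)$, the inflation vanishes if and only if $k\gg\log\log m+\log\log T$. No procedure that makes as many discoveries has a smaller inflation to first order. We also give a step-up algorithm that controls the FDR at all stopping times and attains the optimal threshold on $k$ without knowing $k$ or $T$. Its power can be close to one where BH with always-valid p-values, or e-BH with stream-wise e-processes, has power close to zero.
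\end{abstract}

\section{Introduction}

Many large experiments are analyzed while their data are still arriving. An online platform tracks thousands of metrics as users accumulate, and a genomics laboratory reruns its analysis after each batch of subjects. The decision to stop is then made in view of the results. For a single hypothesis, this practice is well known to inflate the type I error \citep{Armitage69}. With many hypotheses, the usual goal is control of the false discovery rate (FDR), and the usual tool is the procedure of \citet{BH95} (BH), whose guarantee assumes a fixed sample size.

The literature offers two responses, and each leaves a gap. The first replaces every p-value by an always-valid p-value or an e-process \citep{Johari15,Xu21,WDR25}. This gives guarantees in finite samples, but every stream pays the full cost of sequential testing. The second is the finding of \citet{Posch09} that, for a fixed maximal sample size and a growing number of hypotheses, optional stopping does not affect the FDR in the limit except under the global null. To cover that case, they allow early stopping only when sufficiently many hypotheses are rejected. This raises two questions that, to our knowledge, have remained open. How many discoveries are enough? And can a procedure be valid at all stopping times, in finite samples, while keeping the discoveries of ordinary BH?

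This article answers both questions for Gaussian streams. Suppose that BH is run at level $q$ and is reported only if it makes at least $k$ discoveries. Let $\kappa$ bound the largest eigenvalue of the correlation matrix of the null streams. The schedule of looks matters only through an \emph{effective number of looks} $N$, which is about $\log T\cdot\log(m/k)$ under continuous monitoring up to time $T$. We show that the worst-case FDR is asymptotically the root $x\ge q$ of
\begin{equation}\label{eq:headline}
x\log(x/q)-x+q=\frac{\kappa\log N}{k},
\end{equation}
capped at one. When the right side is small, this reads
\[
x\approx q+\sqrt{2q\kappa(\log N)/k}.
\]
The iterated logarithm of sequential analysis is still present, but it is divided by the number of discoveries.

Our contributions are as follows. First, we prove a finite-sample upper bound of the form \eqref{eq:headline}. Second, we prove a matching lower bound, which applies to every procedure that makes at least as many discoveries. Third, we develop a monitoring-adjusted step-up (MASU) algorithm that is valid over an infinite horizon and needs no choice of $k$. Finally, we show that BH cannot achieve comparable power with any always-valid p-values computed stream by stream.

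Section \ref{sec:form} sets up the problem. Section \ref{sec:method} presents the algorithm and the theory. Section \ref{sec:num} evaluates the formula numerically, and Section \ref{sec:disc} discusses limitations. All proofs are in the Appendix.

\section{Problem Formulation}\label{sec:form}

We observe $m$ streams $X_j(t)=\theta_jt+B_j(t)$, where $(B_1,\dots,B_m)$ is a Brownian motion with unit variances and correlation matrix $\Sigma$. At integer times these are the partial sums of i.i.d.\ $\mathcal N(\theta,\Sigma)$ vectors, so $t$ is the sample size. The set of true nulls is $\cH=\{j:\theta_j\le0\}$. Let $\bar\Phi=1-\Phi$ be the normal tail function and let $z(u)=\bar\Phi^{-1}(u)$. The ordinary z-values and p-values are
\[
Z_j(t)=X_j(t)/\sqrt t,\qquad p_j(t)=\bar\Phi\{Z_j(t)\}.
\]

\begin{assumption}\label{as:eig}
The submatrix of $\Sigma$ indexed by $\cH$ has largest eigenvalue at most $\kappa$, where $\kappa\ge1$ is given.
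\end{assumption}

Independent streams have $\kappa=1$. The matrix $\Sigma$ is otherwise unknown, and its entries may have either sign.

\subsection{The FDR under optional stopping}

The analyst may look at the data at the times in a fixed nonempty closed set $\cT\subset[1,\infty)$. A procedure is an adapted, possibly randomized, family of rejection sets $\cR=(\cR_t)_{t\in\cT}$. Its false discovery proportion is $\FDP_t=|\cR_t\cap\cH|/\max(|\cR_t|,1)$. Its worst-case FDR is
\[
\FDR^*(\cR)=\sup_{\theta,\Sigma}\ \sup_\tau\ \EE(\FDP_\tau),
\]
where $(\theta,\Sigma)$ obeys Assumption \ref{as:eig} and $\tau$ ranges over stopping times with values in $\cT$. Our upper bounds hold for the larger quantity $\EE\sup_{t\in\cT}\FDP_t$. All nominal levels $q,\alpha,\gamma$ below lie in $(0,0.4]$.

\subsection{Gated BH and the effective number of looks}

At time $t$, BH at level $q$ rejects the $R_t$ smallest p-values, where $R_t$ is the largest $r\ge0$ such that at least $r$ p-values are at most $qr/m$. For $1\le k\le m$, the \emph{gated} procedure $\mathrm{BH}(q,k)$ reports this set if $R_t\ge k$ and reports nothing otherwise. A procedure \emph{keeps up with} $\mathrm{BH}(q,k)$ if it makes at least as many discoveries at every look.

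For $\Delta>0$, call the intervals $[e^{i\Delta},e^{(i+1)\Delta})$, $i=0,1,\dots$, the $\Delta$-\emph{cells}. The effective number of looks is
\[
N=\text{the number of $\Delta$-cells that meet $\cT$, for }\Delta=1/\log(em/k).
\]
Thus $N\le|\cT|$, and $N=1+\lfloor\log T\cdot\log(em/k)\rfloor$ when $\cT=[1,T]$.

\subsection{The rate function}

For $x\ge\mu>0$, let
\[
I(x,\mu)=x\log(x/\mu)-x+\mu=\int_0^{x-\mu}\log(1+w/\mu)\,dw .
\]
For $a\ge0$, define $H(\mu,a)\ge0$ and $\psi(a)\in(0,1]$ by
\[
I\{\mu+H(\mu,a),\mu\}=a,\qquad I\{1,\psi(a)\}=a .
\]
The integral form shows that $I$ is convex and increasing in $x$ and decreasing in $\mu$. Hence $H$ is increasing in both arguments and concave in $a$, and $\psi$ is decreasing with $\psi(0)=1$. Both $I$ and $H$ are homogeneous of degree one. Finally, $H(\mu,a)\ge\sqrt{2\mu a}$, and the ratio of the two sides tends to one as $a/\mu\to0$.

\section{Methodology}\label{sec:method}

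\subsection{The MASU algorithm}

The algorithm takes an FDP target $\gamma$ and a failure probability $\delta\in(0,1)$. For independent standard normal variables $\xi$ and $\xi'$, let
\[
G_\Delta(z)=\PP\big(\xi+\sqrt{e^\Delta-1}\,|\xi'|\ge z\big).
\]
At each look $t\in\cT$ we carry out three steps.

\begin{enumerate}
\item \emph{Count the looks.} For $v=1,\dots,m$, put $\Delta_v=1/\{v\log(em/v)\}$. Let $i_v(t)$ be the number of $\Delta_v$-cells that meet $\cT\cap[1,t]$, and set
\[
b_v(t)=\log\big[2v(v+1)\,i_v(t)\log^2\{e\,i_v(t)\}/\delta\big].
\]
\item \emph{Calibrate.} Compute the critical values
\[
c_v(t)=\min\big\{z\ge0:\ mG_{\Delta_v}(z)\le v\,\psi\big(\kappa b_v(t)/v\big)\big\}.
\]
\item \emph{Step up.} Sort the z-values as $Z_{(1)}(t)\ge\dots\ge Z_{(m)}(t)$, breaking ties by index. Reject the first $\hat r$ streams, where
\[
\hat r=\max\{r:\ Z_{(r)}(t)\ge c_{\lfloor\gamma r\rfloor+1}(t)\},\qquad \max\emptyset=0 .
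\]
\end{enumerate}

The algorithm ranks the streams by their ordinary z-values. It uses neither a horizon nor a minimum number of discoveries.

\subsection{Why the cost of monitoring is shared}

A single null z-value crosses any fixed threshold sooner or later, but one crossing hardly changes the FDP of a long list. For a BH list of length $k$ to have FDP $x$, as many as $xk$ null p-values must lie below $qk/m$ \emph{at the same time}. About $qk$ are expected there. In the worst case such an excess has probability roughly $\exp\{-kI(x,q)/\kappa\}$ at a given look.

The set of streams above a high level $z$ is renewed when $\log t$ advances by about $z^{-2}$, and here $z^2\approx2\log(m/k)$. The analyst therefore has about $N$ attempts. Equating the expected number of successes to one gives \eqref{eq:headline}. The next theorems make this reasoning rigorous.

\subsection{Theory on FDR control}

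The first theorem establishes the validity of MASU and compares it with BH on every data set.

\begin{theorem}\label{thm:masu}
\begin{itemize}
\item[(a)] Under Assumption \ref{as:eig}, MASU satisfies $\PP(\sup_{t\in\cT}\FDP_t>\gamma)\le\delta$. In particular, $\EE\sup_{t\in\cT}\FDP_t\le\gamma+\delta$.
\item[(b)] Suppose that BH at level $q$ makes $r\ge1$ discoveries at look $t$. Put $v=\lfloor\gamma r\rfloor+1$ and $d=\log(e/q)/v$. Then MASU makes all these discoveries at look $t$, provided that
\begin{equation}\label{eq:contain}
q\le\gamma\,e^{-3\sqrt d-4d}\,\psi\big(\kappa b_v(t)/v\big).
\end{equation}
\end{itemize}
\end{theorem}

The second theorem concerns BH itself, with no adjustment other than the gate.

\begin{theorem}\label{thm:upper}
Let $\cT$ be bounded and let $0<\varepsilon\le1/8$. Under Assumption \ref{as:eig}, $\mathrm{BH}(q,k)$ satisfies
\[
\EE\sup_{t\in\cT}\FDP_t\le q+(1+36\sqrt\varepsilon)\,H\Big(q,\frac{\kappa\log(AN)}{k}\Big),\qquad A=\frac{33\log(e/q)}{\varepsilon^3}.
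\]
\end{theorem}

The constant $A$ does not depend on $k$. A union bound over a single grid would need a mesh that shrinks with $k$, and would replace $\log N$ by a term of order $\log(Nk)$. That loss is serious, since $N$ is only logarithmic in $m$ and $T$. We avoid it by chaining along a decreasing sequence of upper bounds for the number of false discoveries. After the first step only lower tails of counts are needed, and these are sub-Gaussian at every scale.

\begin{remark}
The two FDR bounds use only the null streams, so the other streams may be arbitrary processes. Theorem \ref{thm:masu}(a) also extends to independent null streams with any test statistic. One takes $\kappa=1$ and replaces $G_{\Delta_v}(z)$ by a known continuous upper bound on the probability that a null statistic reaches $z$ in the current cell. The proof is unchanged, since Lemma \ref{lem:count} is then Chernoff's bound.
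\end{remark}

\subsection{Connections to existing work}

The closest work is \citet{Posch09}, to whom the idea of a gate and the first asymptotic results are due. Our theory adds finite-sample bounds, growing horizons, the exact size of the inflation, and the necessary and sufficient size of the gate.

Finite-sample methods for optional stopping have mostly been built from sequential evidence for individual hypotheses. \citet{Johari15} and \citet{JJ18} apply BH to always-valid p-values. \citet{Xu21} and \citet{WDR25} apply the e-BH procedure of \citet{WR22} to e-processes. Later developments include persistent rejections \citep{Tavyrikov25}, closure principles \citep{deHeide26}, and sample complexity under adaptive sampling \citep{Lin26}. The e-process methods allow more general sampling and dependence than we do. In our setting, however, the stream-by-stream construction has an unavoidable cost.

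Call $P_j(t)$ a \emph{stream-wise always-valid p-value} if it is computed from stream $j$ up to time $t$ and satisfies $\PP\{\inf_tP_j(t)\le u\}\le u$ for all $u$ when $\theta_j=0$. Its definition may depend on $j$, $m$ and the horizon. By Ville's inequality, e-BH on stream-wise e-processes, or on their running maxima, is BH on such p-values.

\begin{proposition}\label{prop:stream}
Let $\Sigma$ be the identity, $\kappa=1$ and $\cT=\{1,2,\dots\}$. Fix $\alpha,\gamma,\delta$ and $\varepsilon\in(0,1/2)$. Define the power at look $t$ as the expected fraction of non-nulls rejected at that look when the first $\lceil m/2\rceil$ means equal $\nu/\sqrt t$ and the rest are zero. There are constants $\nu$ and $T$ such that, for all large $m$:
\begin{itemize}
\item[(a)] MASU has power at least $1-\varepsilon$ at every look $t\le T$;
\item[(b)] for every choice of stream-wise always-valid p-values, BH at level $\alpha$ applied to them has power at most $\varepsilon$ at some look $t\le T$.
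\end{itemize}
\end{proposition}

The horizon needed for so extreme a gap is very long. The result is consistent with the representation theorem of \citet{WDR25}, whose compound e-processes may use all streams at once.

Several of our tools are established ones. Spending an error budget over geometric epochs goes back to \citet{DR67}; see also \citet{Howard21}. Deriving FDP control from an envelope for the null count follows \citet{GW06}, and envelopes with the Poisson rate function appear for a fixed sample in \citet{Wellner78} and \citet{Meah24}. The time scale $z^{-2}$ is that of \citet{Pickands69}, and chaining with brackets is classical \citep{Ossiander87}. Lemma \ref{lem:count} is a path version of a Gaussian inequality of \citet{CDP15}, which we prove by the martingale method of \citet{Neveu76}. The lower bound uses the familiar configuration of overwhelming signals and exact nulls \citep{FR01}.

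\subsection{The exact price and optimality theory}

Our main theorem shows that Theorem \ref{thm:upper} is sharp, and that no other procedure makes the same number of discoveries more safely.

\begin{theorem}\label{thm:main}
Fix $q$. Let $k$, the integer $\kappa$ and the bounded set $\cT$ depend on $m$, and put $\lambda=\kappa(\log N)/k$. Suppose that, as $m\to\infty$,
\[
N\to\infty,\qquad k/\kappa\to\infty,\qquad k/m=o(\min\{1,\sqrt\lambda\}).
\]
Then
\[
\FDR^*\{\mathrm{BH}(q,k)\}=q+\{1+o(1)\}\min\{1-q,\,H(q,\lambda)\}.
\]
Moreover, every procedure $\cR$ that keeps up with $\mathrm{BH}(q,k)$ has
\[
\FDR^*(\cR)\ge q+\{1-o(1)\}\min\{1-q,\,H(q,\lambda)\}.
\]
\end{theorem}

The error term is relative to the inflation. Thus the theorem also gives the exact rate $\sqrt{2q\lambda}$ when $\lambda\to0$. The condition on $k/m$ makes the usual conservative factor $|\cH|/m$ of BH negligible at this scale. The worst case is attained by a natural rule, which stops as soon as the list of discoveries reaches a target length.

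\begin{corollary}\label{cor:iff}
Fix $q$ and the integer $\kappa$. If $k=o(m)$ and $N\to\infty$, then
\[
\limsup\FDR^*\{\mathrm{BH}(q,k)\}\le q\quad\text{if and only if}\quad k/\log N\to\infty .
\]
For $\cT=[1,T]$ with $T\ge e$, this condition is $k/(\log\log m+\log\log T)\to\infty$.
\end{corollary}

Now suppose that the FDR must be at most $\alpha$ at all stopping times. The next result shows that the discoveries of BH at a level $q<\alpha$ can be retained precisely when they number more than about $\kappa(\log N)/I(\alpha,q)$.

\begin{corollary}\label{cor:opt}
Fix $q<\alpha$ and the integer $\kappa$. Let $k\to\infty$, $k/m\to0$ and $\kappa(\log N)/k\to\lambda_0$.
\begin{itemize}
\item[(a)] If $\lambda_0<I(\alpha,q)$, take a sufficiently small fixed $\delta$ and put $\gamma=\alpha-\delta$. Then MASU has $\FDR^*\le\alpha$ for every $m$. For all large $m$ it makes every discovery of $\mathrm{BH}(q,k)$ at every look.
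\item[(b)] If $\lambda_0>I(\alpha,q)$, then for all large $m$ no procedure with $\FDR^*\le\alpha$ keeps up with $\mathrm{BH}(q,k)$.
\end{itemize}
\end{corollary}

\section{Numerical Illustration}\label{sec:num}

The table evaluates \eqref{eq:headline} at $q=0.1$. The entries are limiting values and are not finite-sample guarantees.

\begin{center}
\begin{tabular}{lcccccc}
\toprule
$k/(\kappa\log N)$ & $\le0.71$ & 2.47 & 25.9 & 92.4 & 532 & 2066\\
\midrule
Worst-case FDR & 1 & 0.50 & 0.20 & 0.15 & 0.12 & 0.11\\
\bottomrule
\end{tabular}
\end{center}

A small gate already prevents a complete breakdown, whereas accurate control needs a much larger one. The schedule of looks has a mild effect. For $m=20{,}000$ and $k=100$, continuous monitoring up to $T=10^6$ gives $N=88$, so $\log N$ is only about $4.5$.

\section{Discussion}\label{sec:disc}

The cost of optional stopping in FDR analysis is governed by the single ratio $\kappa(\log N)/k$. It is small when the discoveries are numerous, and MASU exploits this without knowing their number in advance.

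Three limitations should be noted. First, all streams share one clock, and the guarantee concerns the list reported at the stopping time. It does not cover the union of all past lists, or streams stopped at different times. Second, the dependence on $\kappa$ is sharp in the worst case over $\Sigma$, and a particular correlation matrix may allow a smaller price. Third, the constants in Theorem \ref{thm:upper} are chosen for a short proof and are conservative at moderate $N$. It would be useful to calibrate the critical values from the observed dependence, for example by sign flipping.

\appendix
\section{Two Preliminary Lemmas}

We use two elementary facts repeatedly. A $\Delta$-cell meets at most $2+\Delta/\Delta'$ of the $\Delta'$-cells. Also, $\log(exy)\le\log(ex)\log(ey)$ for $x,y\ge1$. In proving upper bounds we may assume that $\cH$ is nonempty.

\subsection{A martingale bound for correlated counts}

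\begin{lemma}\label{lem:count}
Let $E$ be a Borel set of continuous paths on a finite interval $[0,t_1]$. Put $S=\sum_{j\in\cH}\II(B_j\in E)$ and $\mu=\EE S$. Under Assumption \ref{as:eig},
\begin{align*}
\PP(S\ge v)&\le e^{-I(v,\mu)/\kappa}&&\text{for }v\ge\mu>0,\\
\PP\big(S<\mu-\sqrt{2\kappa\mu h}\big)&\le e^{-h}&&\text{for }h>0.
\end{align*}
\end{lemma}

\begin{proof}
Fix $\beta\in\mathbb R$ and let $M_j(t)=\EE\{e^{\beta\II(B_j\in E)}\mid B_j(s),s\le t\}$. This martingale is bounded and bounded away from zero. By It\^o's representation theorem, $dM_j=M_ja_j\,dB_j$ for a predictable square-integrable process $a_j$. In the joint filtration, the martingale $L=\kappa^{-1}\sum_{j\in\cH}\int a_j\,dB_j$ has
\[
\langle L\rangle=\kappa^{-2}\int\sum_{i,j\in\cH}a_ia_j\Sigma_{ij}\,dt\le\kappa^{-1}\int|a|^2dt .
\]
It follows that
\[
\prod_{j\in\cH}\Big\{\frac{M_j(t)}{M_j(0)}\Big\}^{1/\kappa}=\exp\Big(L_t-\frac1{2\kappa}\int_0^t|a|^2ds\Big)\le\exp\big(L_t-\tfrac12\langle L\rangle_t\big).
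\]
The right side is a nonnegative local martingale, so its mean is at most one. Taking $t=t_1$ and using $1+w\le e^w$ gives
\[
\EE e^{\beta S/\kappa}\le\prod_{j\in\cH}M_j(0)^{1/\kappa}\le\exp\{\mu(e^\beta-1)/\kappa\}.
\]
Markov's inequality with $\beta=\log(v/\mu)$ proves the first bound. The second is trivial if $\mu=0$. Otherwise take $\beta=-\sqrt{2\kappa h/\mu}$ and use $e^\beta-1\le\beta+\beta^2/2$.
\end{proof}

\subsection{Crossing a threshold within one cell}

For $z\ge0$, define
\begin{equation}\label{eq:S}
S(t_0,\Delta,z)=\#\Big\{j\in\cH:\ \max_{t_0\le t\le t_0e^\Delta}B_j(t)\ge z\sqrt{t_0}\Big\}.
\end{equation}
Null streams satisfy $X_j\le B_j$. Hence \eqref{eq:S} is an upper bound for $\#\{j\in\cH:Z_j(t)\ge z\}$ at every $t\in[t_0,t_0e^\Delta]$.

\begin{lemma}\label{lem:cell}
We have $\EE S(t_0,\Delta,z)=|\cH|\,G_\Delta(z)$. If $u\le1/2$, $\Delta\le1$ and $\Delta\log(e/u)\le d$, then
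\[
u\le G_\Delta\{z(u)\}\le u\,e^{3\sqrt d+4d}.
\]
\end{lemma}

\begin{proof}
The first claim follows from scaling and the reflection principle. The lower bound on $G_\Delta$ is immediate. For the upper bound, write $z=z(u)$ and let $\phi$ be the normal density. The standard bounds $\phi(z)/\bar\Phi(z)\le z+1$ and $z^2\le2\log(1/u)$ give $\{\phi(z)/u\}^2\le4\log(e/u)$. Since $e^\Delta-1\le2\Delta$, the number $a=\sqrt{e^\Delta-1}\,\phi(z)/u$ satisfies $a^2\le8d$. Concavity of $\log\bar\Phi$ now yields
\[
G_\Delta(z)=\EE\,\bar\Phi\big(z-\sqrt{e^\Delta-1}\,|\xi'|\big)\le u\,\EE e^{a|\xi'|}=2u\,\Phi(a)e^{a^2/2}\le u\,e^{a+a^2/2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:masu}}

\subsection{Proof of part (a)}

Fix $v$ and consider the $i$th $\Delta_v$-cell that meets $\cT$, with left end $t_0$. At all looks in this cell, $b_v(t)$ and $c_v(t)$ equal constants $b$ and $c$. The count $S(t_0,\Delta_v,c)$ has mean at most $v\psi(\kappa b/v)$. By Lemma \ref{lem:count}, it reaches $v$ with probability at most
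\[
\exp\big[-vI\{1,\psi(\kappa b/v)\}/\kappa\big]=e^{-b}=\frac{\delta}{2v(v+1)\,i\log^2(ei)} .
\]
We have $\sum_v1/\{v(v+1)\}\le1$ and $\sum_i1/\{i\log^2(ei)\}\le2$. So with probability at least $1-\delta$, for all $v$ and all $t\in\cT$, at most $v-1$ nulls have $Z_j(t)\ge c_v(t)$. Taking $v=\lfloor\gamma\hat r\rfloor+1$ shows that at most $\gamma\hat r$ of the rejected streams are null. \qed

\subsection{Proof of part (b)}

Put $u=qr/m$, so that $Z_{(r)}(t)\ge z(u)\ge0$. Since $v\le r$, we have $\Delta_v\log(e/u)\le d$. Lemma \ref{lem:cell}, condition \eqref{eq:contain} and the inequality $\gamma r<v$ give
\[
mG_{\Delta_v}\{z(u)\}\le qr\,e^{3\sqrt d+4d}\le v\,\psi\big(\kappa b_v(t)/v\big).
\]
Therefore $c_v(t)\le z(u)\le Z_{(r)}(t)$, and $\hat r\ge r$. \qed

\section{Proof of Theorem \ref{thm:upper}}

\subsection{Nested upper bounds}

Let $V(t,u)=\#\{j\in\cH:p_j(t)\le u\}$. Put $u_0=qk/m$ and $\Delta=\varepsilon^2/\log(e/u_0)$. A \emph{base rectangle of height $i$} is the product of a $\Delta$-cell that meets $\cT$ and the interval $[u_0e^{i\varepsilon},u_0e^{(i+1)\varepsilon})$, where $i\ge0$ and $u_0e^{i\varepsilon}\le q$. These rectangles cover $\cT\times[u_0,q]$, and their thresholds are at most $qe^\varepsilon<1/2$. The number of each height is at most
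\begin{equation}\label{eq:cells}
N\{2+\log(e/q)/\varepsilon^2\}\le3N\log(e/q)/\varepsilon^2 .
\end{equation}

Subdivide each base rectangle repeatedly. At every step, split the time side into four parts and the threshold side into two, equally on the logarithmic scale. This gives $8^l$ rectangles at depth $l$. For a rectangle $Q=[t_0,t_0e^{\Delta'})\times[u_-,u_+)$, put $S_Q=S(t_0,\Delta',z(u_+))$.

Let $Q$ have depth $l$ and contain $(t,u)$. Then $V(t,u)\le S_Q$. Also $u\le u_+\le u\exp(\varepsilon2^{-l})$, so Lemma \ref{lem:cell} with $d=\varepsilon^24^{-l}$ gives
\begin{equation}\label{eq:means}
|\cH|\,u\le\EE S_Q\le|\cH|\,u\exp(5\varepsilon2^{-l}).
\end{equation}
If $l\ge1$ and $Q'$ is the parent of $Q$, every stream counted in $S_Q$ is counted in $S_{Q'}$. Hence $D_Q=S_{Q'}-S_Q$ is again a count of the kind in Lemma \ref{lem:count}. By \eqref{eq:means} and the inequality $e^w-1\le1.4w$ on $[0,5/8]$,
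\begin{equation}\label{eq:D}
\EE D_Q\le16\,\varepsilon\,2^{-l}mu .
\end{equation}

\subsection{Chaining}

Fix $h\ge1$ and put $h_i=he^{i\varepsilon}\ge h+i\varepsilon$. For each base rectangle $Q_0$ of height $i$, and each of its descendants $Q$ of depth $l\ge1$, require that
\begin{equation}\label{eq:good}
S_{Q_0}-\EE S_{Q_0}\le H(\EE S_{Q_0},\kappa h_i),\qquad \EE D_Q-D_Q\le\sqrt{2\kappa(h_i+3l)\,\EE D_Q}.
\end{equation}
By Lemma \ref{lem:count}, the requirements for a given $Q_0$ fail with probability at most $e^{-h_i}\sum_{l\ge0}(8e^{-3})^l\le2e^{-h_i}$. Now use \eqref{eq:cells} and $\sum_ie^{-i\varepsilon}\le2/\varepsilon$. All requirements hold outside an event of probability at most $A_0Ne^{-h}$, where $A_0=12\log(e/q)/\varepsilon^3$.

Suppose that they hold. Fix $(t,u)\in\cT\times[u_0,q]$. Let $Q_0\supset Q_1\supset\cdots$ be the rectangles containing it, and let $i$ be the height of $Q_0$. For every $L$,
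\[
V(t,u)\le S_{Q_L}=\EE S_{Q_L}+(S_{Q_0}-\EE S_{Q_0})+\sum_{l=1}^L(\EE D_{Q_l}-D_{Q_l}).
\]
As $L\to\infty$, the first term tends to $|\cH|u\le mu$. By monotonicity and homogeneity of $H$, the second is at most
\[
e^{5\varepsilon}H(mu,\kappa h_i)\le(1+3\sqrt\varepsilon)H(mu,\kappa h_i).
\]
The Cauchy--Schwarz inequality gives $\sum_{l\ge1}2^{-l/2}\sqrt{1+3l}\le8.1$. So, by \eqref{eq:D} and \eqref{eq:good}, the third term is at most
\[
4\sqrt\varepsilon\,\sqrt{2mu\kappa h_i}\sum_{l\ge1}2^{-l/2}\sqrt{1+3l}\le33\sqrt\varepsilon\,H(mu,\kappa h_i).
\]
With $c=1+36\sqrt\varepsilon$, we have shown that $V(t,u)\le mu+cH(mu,\kappa h_i)$.

\subsection{FDR control}

If BH makes $r\ge k$ discoveries at look $t$, apply the last bound with $u=qr/m$. Then $e^{i\varepsilon}\le r/k$, so
\[
\FDP_t=V(t,u)/r\le q+cH(q,\kappa h_i/r)\le q+cH(q,\kappa h/k).
\]
At all other looks $\FDP_t=0$. Since $h\ge1$ was arbitrary, $\sup_t\FDP_t$ is stochastically smaller than
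\[
q+cH\big(q,\kappa\{\log(A_0N)+\zeta\}/k\big),
\]
where $\zeta$ is standard exponential. Jensen's inequality and $eA_0\le A$ complete the proof. \qed

\section{Proof of Theorem \ref{thm:main}}

For fixed $\varepsilon$,
\[
H\{q,\kappa\log(AN)/k\}\le\frac{\log(AN)}{\log N}\,H(q,\lambda)=\{1+o(1)\}H(q,\lambda).
\]
The upper bound thus follows from Theorem \ref{thm:upper}, on letting $\varepsilon\downarrow0$, together with $\FDR^*\le1$. It remains to prove the lower bound for an arbitrary procedure that keeps up with $\mathrm{BH}(q,k)$. We use the following lemma, which is proved in Section \ref{app:lem}.

\begin{lemma}\label{lem:burst}
Consider a sequence of problems, each with $n$ independent standard Brownian motions $B_j$, times $t_1<\dots<t_K$, and numbers $u,\beta>0$. Put $\mu=nu$. Suppose that $u\to0$, that $\beta$ is bounded, that $\beta^2\mu\to\infty$, and that
\[
\log(1/u)\,\min_{i\ge2}\log(t_i/t_{i-1})\to\infty,\qquad\liminf\frac{\log K}{\mu I(1+\beta,1)}>1 .
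\]
Let $S_i=\#\{j:B_j(t_i)\ge z(u)\sqrt{t_i}\}$. Then, for every fixed $\varepsilon>0$,
\[
\PP\big\{\max_iS_i\ge\mu+(1-\varepsilon)\beta\mu\big\}\to1 .
\]
\end{lemma}

\subsection{The configuration and the stopping rule}

Put $y=\min\{1-q,H(q,\lambda)\}$. Since $y\ge\min\{1-q,\sqrt{2q\lambda}\}$, the hypotheses imply
\begin{equation}\label{eq:small}
k/m+\sqrt{\kappa/k}=o(y).
\end{equation}
Fix $0<\varepsilon\le q/2$ and define
\[
k'=\lceil(1+\varepsilon)k\rceil,\quad x=q+(1-3\varepsilon)y,\quad n=\Big\lfloor\frac{m-(1-x)k'}{\kappa}\Big\rfloor,\quad s=m-\kappa n .
\]
Thus $(1-x)k'\le s<(1-x)k'+\kappa$.

Choose one look in each of the $N$ cells and keep every $(J+1)$th one, where $J=\lceil\log N\rceil$. This gives looks $t_1<\dots<t_K$ with
\[
\log K\sim\log N,\qquad\log(t_i/t_{i-1})\ge J/\log(em/k).
\]

Take $n$ independent streams with mean zero and repeat each of them $\kappa$ times. Assumption \ref{as:eig} then holds. Let the other $s$ streams be independent signals. Choose their means so large that, with probability at least $1-1/m$, all their p-values at $t_1,\dots,t_K$ are below $q/m$.

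Let $\tau$ be the first $t_i$ at which $R_{t_i}\ge k'$. Let $F$ be the event that there is no such look, and put $\tau=t_K$ on $F$. At most $s$ discoveries can be true. Hence any procedure that keeps up with $\mathrm{BH}(q,k)$ satisfies
\begin{equation}\label{eq:keep}
\FDP_t\ge1-s/R_t\qquad\text{whenever }R_t\ge k .
\end{equation}

\subsection{The target is reached}

We apply Lemma \ref{lem:burst} with $u=qk'/m$ and $\beta=(1-\varepsilon)y/q$. Here $\kappa\mu=qk'(1-s/m)$, so $\beta^2\mu\to\infty$ by \eqref{eq:small}. The spacing condition holds because $\log(1/u)\sim\log(em/k)$ and $J\to\infty$. By homogeneity and convexity of $I$,
\[
\mu I(1+\beta,1)\le\frac{k'}\kappa I\{q+(1-\varepsilon)y,q\}\le\frac{k'}\kappa(1-\varepsilon)\lambda=\{1-\varepsilon^2+o(1)\}\log N .
\]
So the lemma applies. With probability tending to one, there is a look $t_i$ at which the number of null p-values at most $u$ is at least
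\[
k'(1-s/m)\{q+(1-\varepsilon)^2y\}\ge xk' .
\]
The last inequality holds for large $m$ because $s/m=o(y)$. Together with the signals, at least $k'$ p-values are then at most $qk'/m$. Hence $\PP(F)\to0$.

Outside $F$, \eqref{eq:keep} gives $\FDP_\tau\ge1-s/k'\ge x-\kappa/k$. Therefore
\begin{equation}\label{eq:lower}
\EE(\FDP_\tau)-q\ge\{(1-3\varepsilon)y-\kappa/k\}\,\PP(F^c)-\EE\{(q-\FDP_{t_K})_+\II(F)\}.
\end{equation}

\subsection{Missing the target costs little}

We show that the last term of \eqref{eq:lower} is $o(y)$. By passing to subsequences, we may assume that $y$ either stays away from zero or tends to zero. In the first case the claim follows from $\PP(F)\to0$.

Suppose that $y\to0$. For $2(s/m+1/k)\le w\le\varepsilon/2$, put $r=\lceil s/(1-q+w)\rceil$. Since $s/k\to(1-q)(1+\varepsilon)>1-q+\varepsilon/2$, we have $k\le r\le m$ for large $m$, uniformly in $w$. Also $r-s<(q-w)r+1$.

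The number $V$ of null p-values at most $qr/m$ at look $t_K$ has mean $qr(1-s/m)$ and variance at most $\kappa qr$. Its mean exceeds $r-s$ by at least $wr/2$. If $V\ge r-s$ and all signal p-values are below $q/m$, then $R_{t_K}\ge r$, and \eqref{eq:keep} gives $\FDP_{t_K}\ge q-w$. By Chebyshev's inequality,
\[
\PP(\FDP_{t_K}<q-w)\le\frac{4\kappa}{kw^2}+\frac1m .
\]
For $w>\varepsilon/2$ we use the bound at $\varepsilon/2$. For $w<2(s/m+1/k)+\sqrt{\kappa/k}$ we use the bound one. Integrating over $w\in[0,q]$ gives
\[
\EE(q-\FDP_{t_K})_+=O\big(k/m+\sqrt{\kappa/k}\big)=o(y).
\]
Now \eqref{eq:lower} yields $\EE(\FDP_\tau)\ge q+\{1-3\varepsilon-o(1)\}y$. Letting $\varepsilon\downarrow0$ proves the theorem. \qed

\subsection{Proof of Lemma \ref{lem:burst}}\label{app:lem}

Write $z=z(u)$, and let $\mathcal F_i$ be generated by the paths up to time $t_i$. For $i\ge2$, put
\[
\pi_{ij}=\PP\{B_j(t_i)\ge z\sqrt{t_i}\mid\mathcal F_{i-1}\}.
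\]
Given $\mathcal F_{i-1}$, the count $S_i$ is a sum of independent Bernoulli variables with these means. Call look $i$ a \emph{success} if $S_i\ge\mu+(1-\varepsilon)\beta\mu$.

\emph{Step 1: most looks start from a typical state.} For fixed $i$, the $\pi_{ij}$ are i.i.d.\ with mean $u$. Their second moment is the probability that two standard normal variables with correlation $\rho=t_{i-1}/t_i$ both exceed $z$. We bound this by the probability that their sum exceeds $2z$. Since $e^{w^2/2}\bar\Phi(w)$ is decreasing,
\[
\EE\pi_{ij}^2\le\bar\Phi\Big(z\sqrt{\frac2{1+\rho}}\Big)\le u\exp\Big(-\frac{z^2}2\cdot\frac{1-\rho}{1+\rho}\Big).
\]
We have $z^2\sim2\log(1/u)\to\infty$. The spacing condition therefore gives $\EE\pi_{ij}^2\le\eta u$ for all $i$, where $\eta\to0$.

Call look $i\ge2$ \emph{good} if
\[
\Big|\sum_j\pi_{ij}-\mu\Big|\le\sqrt\mu\qquad\text{and}\qquad\sum_j\pi_{ij}^2\le\sqrt\eta\,\mu .
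\]
This event belongs to $\mathcal F_{i-1}$. By the inequalities of Chebyshev and Markov, it fails with probability at most $\eta+\sqrt\eta$. Hence at least $(K-1)/2$ looks are good, except with probability at most $2(\eta+\sqrt\eta)$.

\emph{Step 2: the chance of success at a good look.} Condition on $\mathcal F_{i-1}$ and suppress the index $i$. Let $\PP'$ make the Bernoulli variables independent with means $\pi_j'=(1+\beta)\pi_j/(1+\beta\pi_j)$. Then
\[
(1+\beta)\pi_j-\beta(1+\beta)\pi_j^2\le\pi_j'\le(1+\beta)\pi_j .
\]
Recall that $\sqrt\mu=o(\beta\mu)$. Under $\PP'$, the count $S$ thus has mean $(1+\beta)\mu+o(\beta\mu)$ and variance $O(\mu)=o(\beta^2\mu^2)$. These error terms, and those below, are uniform over good looks. So there is a deterministic $\epsilon'\to0$ such that the event $|S-(1+\beta)\mu|\le\epsilon'\beta\mu$ has $\PP'$-probability at least $1/2$. This event implies success once $\epsilon'\le\varepsilon$. On it, the bound $\log(1+w)\ge w-w^2/2$ gives
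\[
\log\frac{d\PP}{d\PP'}=-S\log(1+\beta)+\sum_j\log(1+\beta\pi_j)\ge-\mu I(1+\beta,1)-o(\beta^2\mu).
\]
Moreover, $I(1+\beta,1)\ge\beta^2/\{2(1+\beta)\}$. The conditional probability of success at a good look is therefore at least a deterministic number
\[
p_*=\exp[-\{1+o(1)\}\mu I(1+\beta,1)].
\]
The hypothesis on $K$ implies $Kp_*\to\infty$.

\emph{Step 3: combining the looks.} Let $g_i$ be the number of good looks among $2,\dots,i$. By Step 2,
\[
(1-p_*)^{-g_i}\,\II(\text{no success at looks }2,\dots,i)
\]
is a supermartingale that starts at one. The probability of having $g_K\ge(K-1)/2$ and no success is thus at most $(1-p_*)^{(K-1)/2}\to0$. Together with Step 1, this proves the lemma. \qed

\section{Proofs of the Corollaries}

\subsection{Proof of Corollary \ref{cor:iff}}

Sufficiency follows from Theorem \ref{thm:upper}. For necessity, suppose that $k=O(\log N)$ along a subsequence. Put $k_1=\max\{k,\lfloor\min(\log N,\sqrt m)\rfloor\}$. Then $k_1\to\infty$, $k_1=o(m)$ and $k_1=O(\log N)$. Since $\log(em/k_1)\ge\frac12\log(em/k)$, the effective number of looks for $k_1$ is at least $N/4$. Theorem \ref{thm:main} therefore applies to $k_1$, with $\lambda$ bounded away from zero. As $\mathrm{BH}(q,k)$ keeps up with $\mathrm{BH}(q,k_1)$, its worst-case FDR has lower limit greater than $q$ along the subsequence.

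For $\cT=[1,T]$ we have $\log N=\log\log T+\log\log(em/k)+O(1)$. If $k\le\sqrt m$, the second term is $\log\log m+O(1)$. If $k>\sqrt m$, both that term and $\log\log m$ are $o(k)$. This proves the last statement. \qed

\subsection{Proof of Corollary \ref{cor:opt}}

For part (a), choose $\delta$ so small that $\gamma>q$ and $\lambda_0<I(\gamma,q)=\gamma I(1,q/\gamma)$. Equivalently, $q<\gamma\psi(\lambda_0/\gamma)$. Validity follows from Theorem \ref{thm:masu}(a). If BH makes $r\ge k$ discoveries, then $v>\gamma k$, and so $i_v(t)\le N\{2+v\log(e/\gamma)\}$. Consequently,
\[
b_v(t)\le\log N+2\log\log(eN)+C\log(ev),
\]
where $C$ depends only on $\gamma$ and $\delta$. Uniformly in $r\ge k$ and $t\in\cT$, we obtain $\kappa b_v(t)/v\le\lambda_0/\gamma+o(1)$ and $d\to0$. Thus \eqref{eq:contain} holds for large $m$.

In part (b) we have $\lambda_0>0$, so the hypotheses of Theorem \ref{thm:main} hold. Its lower bound eventually exceeds $\alpha$, because $\lambda_0>I(\alpha,q)$. \qed

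\section{Proof of Proposition \ref{prop:stream}}

Put $q=\gamma/2$ and choose $\nu$ with $\Phi\{\nu-z(q/4)\}=1-\varepsilon/2$.

\subsection{Proof of part (a)}

Let $T$ be any fixed horizon. The law of the p-values at look $t$ in the stated configuration does not depend on $t$. With probability tending to one, a fraction of at least $1-3\varepsilon/4$ of the signals have p-values below $q/4$. These number at least $m/4$, so BH at level $q$ rejects them all. For $r\ge m/4$ and $t\le T$ we have $b_v(t)=O(\log m)$ and $v>\gamma m/4$. Hence \eqref{eq:contain} holds for large $m$, and MASU rejects them too. \qed

\subsection{Proof of part (b)}

Replace each $P_j$ by its running minimum, which can only increase the number of rejections. Let $J$ be an integer. Put $t_i=J^{2i}$ for $0\le i\le J^3$, and let $T=t_{J^3}$. With $\PP_0$ denoting the law under $\theta=0$, define
\[
F_i(u)=\frac1m\sum_j\PP_0\{P_j(t_i)\le u\}\le u .
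\]
These functions increase with $i$. The sum of $(F_i-F_{i-1})(l/J)$ over $1\le i\le J^3$ and $1\le l\le J$ is at most $J$. So there is an $i$ for which $(F_i-F_{i-1})(l/J)\le J^{-2}$ for every $l$.

Take $t=t_i$, so that $0\le\theta_j\le\nu/\sqrt{t_i}$. Up to time $t_{i-1}$, the law of stream $j$ is within total variation distance $\nu/J$ of its null law, by Pinsker's inequality. Up to time $t_i$, its likelihood ratio has null second moment at most $e^{\nu^2}$. The Cauchy--Schwarz inequality gives
\[
\PP_\theta\{P_j(t_i)\le u\}\le u+\nu/J+e^{\nu^2/2}\,\PP_0\{P_j(t_i)\le u<P_j(t_{i-1})\}^{1/2}.
\]
Let $\hat F$ be the empirical distribution function of the $P_j(t_i)$. Averaging over $j$ and using concavity of the square root,
\[
\EE\hat F(l/J)\le l/J+(\nu+e^{\nu^2/2})/J .
\]
By independence, $D=\max_l|\hat F(l/J)-\EE\hat F(l/J)|$ satisfies $\EE D\le J/\sqrt m$. The number $R$ of rejections obeys
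\[
R/m\le\hat F(\alpha R/m)\le\alpha R/m+(1+\nu+e^{\nu^2/2})/J+D .
\]
The power is therefore at most
\[
\frac{2\,\EE R}m\le\frac2{1-\alpha}\Big(\frac{1+\nu+e^{\nu^2/2}}J+\frac J{\sqrt m}\Big).
\]
This is below $\varepsilon$ when first $J$ and then $m$ is taken large. \qed

\end{document}
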